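\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\FPD}{FPD}
\DeclareMathOperator{\FID}{FID}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Finitistic dimensions of Chen's ring]{A short proof that finitistic injective dimension can exceed finitistic projective dimension for a commutative ring}
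\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen disproved an inequality proposed by Bass by finding a commutative
ring with big finitistic projective dimension $1$ and big finitistic
injective dimension $2$. We give a short proof of Chen's theorem. The
upper bound for the injective dimension comes from one annihilator, and
the lower bound from a comparison of cardinalities.
\end{abstract}

\maketitle

\section{Introduction}

The big finitistic projective dimension $\FPD(A)$ of a ring $A$ is the
supremum of the finite values of $\pd_A X$, taken over all $A$-modules
$X$. Using $\id_A X$ instead defines the big finitistic injective
dimension $\FID(A)$. Bass proposed that commutative rings satisfy
$\FID(A)\leq\FPD(A)$ \cite[p.~487]{Bass1960}, and verified this in the
Noetherian case \cite[Corollary~5.5]{Bass1962}. Chen \cite{Chen} recently
gave a counterexample. This note proves Chen's theorem, for the same ring
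and the same module, by a simpler argument.

We recall the ring. Let $k=\mathbb F_2$, $\NN=\{1,2,\ldots\}$ and
$\Omega=\{0,1\}^{\NN}$, and form the countable rings
\[
 C=k[y_1,y_2,\ldots]/(y_n^2-y_n:n\geq1),\qquad
 S=C[x_1,x_2,\ldots]/(x_n^2-x_n:n\geq1).
\]
Chen's ring is the trivial extension
\begin{equation}\label{eq:ring}
 R=S\ltimes E,\qquad E=\bigoplus_{\alpha\in\Omega}T_\alpha,\qquad
 T_\alpha=S/(x_n-\alpha_n:n\geq1).
\end{equation}
That is, $R=S\oplus E$, with $S$ a subring and $E$ an ideal of square
zero.

\begin{theorem}[{Chen \cite[Theorem~1.1]{Chen}}]\label{thm:main}
For the ring \eqref{eq:ring} one has
\[
 \FPD(R)=1\qquad\text{and}\qquad\FID(R)=2.
\]
Moreover $|R|=\cc=2^{\aleph_0}$, coherence fails for $R$, and
$R_\pp\cong k[\eps]/(\eps^2)$ for all primes $\pp$. The module $W$ of
countably supported functions $\Omega\to C[\eps]/(\eps^2)$ satisfies
$|W|=\cc$ and $\id_R W=2$.
\end{theorem}

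The proof rests on three observations. First, the localizations of $R$
are self-injective Artinian rings, so finite projective dimension
implies flatness. This replaces the change-of-rings theorem for
faithfully flat trivial extensions \cite[Section~4.A]{FGR} that is
reproved in \cite{Chen}. Second, $T_\alpha$ is its own syzygy, up to a
projective summand. This gives $\FID(R)\leq2$ and reduces the bound
$\id_R W\leq2$ to extending homomorphisms from an ideal to $R$, with no
use of the self-extensions and base change in
\cite[Sections~4 and~5.1]{Chen}. Third, a countably presented $R$-module
contains a direct sum of $\cc$ modules, each with nonzero $\Ext^1$ into
$W$. The bound $\id_R W\geq2$ then follows from $\cc<2^{\cc}$. In
\cite[Section~5.2]{Chen} that bound is obtained by computing
$\Ext^1_R(S,W)$, describing a second Ext group as a cokernel, and
constructing a nonzero class in it. Our count does not single out a
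class, but it applies to many modules besides $W$.

Apart from $R$ and $W$, we take from \cite{Chen} the orthogonal
idempotents, the passage from $E$ to arbitrary modules in
Proposition~\ref{prop:criterion}, and the idea of gluing countably
supported functions. Chen notes that $\FID(R)\leq2$ can also be deduced
with the help of a result of Cowley \cite{Cowley}. Repetition among
syzygies is a familiar source of bounds on finitistic dimensions; see
Goodearl and Huisgen-Zimmermann \cite{GHZ}. Zhang and Xia
\cite[Theorem~2.5]{ZX} use a similar splitting of an annihilator, and a
similar reduction of flat modules, for other trivial extensions. Our
count is of the kind known as Hunter's cardinal argument \cite{Hunter}.
The proofs below use only textbook results.

Rings are commutative and unital, finite sets count as countable, and the
set theory is ZFC. We identify $S$-modules with $R$-modules killed by
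$E$. For any $R$-module $Y$, both $EY$ and $Y/EY$ are $S$-modules. Hence:
\begin{equation}\label{eq:devissage}
 \text{a half-exact functor on $R$-modules is zero if it vanishes on
 $S$-modules.}
\end{equation}

\section{The trivial extension as a ring of functions}

\begin{lemma}\label{lem:hereditary}
The ring $S$ has global dimension at most $1$.
\end{lemma}

\begin{proof}
Since $S$ is generated by idempotents and has characteristic $2$, all its
elements are idempotent. An ideal $\{a_1,a_2,\ldots\}$ is the direct sum
of the principal ideals generated by the orthogonal idempotents
$a_n\prod_{j<n}(1-a_j)$, so it is projective. A ring whose ideals are all
projective has global dimension at most $1$ \cite[Theorem~I.5.4]{CE}.
\end{proof}

Put $D=C[\eps]/(\eps^2)$. Substituting $x_n=\alpha_n$ in $s\in S$ gives
an element $s(\alpha)\in C$, and identifies $T_\alpha$ with $C$. By the
Chinese remainder theorem, $s$ is determined by the function
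$\alpha\mapsto s(\alpha)$. We may therefore regard $R$ as a subring of
the ring $D^\Omega$ of all functions $\Omega\to D$, by setting
\[
 (s,e)(\alpha)=s(\alpha)+e_\alpha\eps .
\]
Now $C$ consists of constant functions, each element of $S$ depends on
finitely many coordinates of $\alpha$, and $E$ is the set of finitely
supported functions $\Omega\to C\eps$. If $u_\alpha$ is the function
equal to $\eps$ at $\alpha$ and to $0$ elsewhere, then
$T_\alpha=Ru_\alpha=Cu_\alpha$.

Let $K_\alpha$ be the kernel of the surjection $R\to D$,
$r\mapsto r(\alpha)$. Let $U_{\alpha,n}$ be the set of points of $\Omega$
whose first disagreement with $\alpha$ is in coordinate $n$. These
nonempty sets partition $\Omega\setminus\{\alpha\}$, and their indicator
functions are the orthogonal idempotents
\[
 f_{\alpha,n}=(x_n-\alpha_n)\prod_{j<n}(1-x_j+\alpha_j)\in K_\alpha .
\]
In particular, a function killed by $K_\alpha$ vanishes off $\alpha$.

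\begin{lemma}\label{lem:syzygy}
The ideal $K_\alpha$ equals $\bigoplus_{n\geq1}Rf_{\alpha,n}$, so it is
projective and not finitely generated. Moreover
$\Ann_R(u_\alpha)=K_\alpha\oplus T_\alpha$, so there is an exact sequence
\begin{equation}\label{eq:syzygy}
 0\longrightarrow K_\alpha\oplus T_\alpha\longrightarrow R
  \xrightarrow{\ u_\alpha\ }T_\alpha\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
If $r=(s,e)\in K_\alpha$, then $s(\alpha)=0$ and $e_\alpha=0$. As $s$
depends on finitely many coordinates and $e$ has finite support, $r$
vanishes on $U_{\alpha,n}$ for all large $n$. Thus $r$ is the finite sum
$\sum_nrf_{\alpha,n}$.

An element $r\in R$ kills $u_\alpha$ if and only if $r(\alpha)=c\eps$ for
some $c\in C$, that is, $r\in K_\alpha+Cu_\alpha$. The sum is direct
because the elements of $Cu_\alpha$ vanish off $\alpha$.
\end{proof}

\begin{proposition}\label{prop:structure}
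We have $|R|=\cc$, the ring $R$ is not coherent, and
$R_\pp\cong k[\eps]/(\eps^2)$ for every prime $\pp$.
\end{proposition}

\begin{proof}
The ring $R$ is a direct sum of $\cc$ nonzero countable groups. By
Lemma~\ref{lem:syzygy}, the principal ideal $Ru_\alpha$ is not finitely
presented, so $R$ is not coherent.

The only idempotents of the local ring $R_\pp$ are $0$ and $1$. So there
are $\alpha,\beta\in\Omega$ with $x_n=\alpha_n$ and $y_n=\beta_n$ in
$R_\pp$ for all $n$. By Lemma~\ref{lem:syzygy}, the ideal
$\mathfrak a=K_\alpha+(y_n-\beta_n:n\geq1)R$ then maps to zero in
$R_\pp$. Thus $R_\pp$ is a localization of
\[
 R/\mathfrak a\cong D/(y_n-\beta_n:n\geq1)\cong k[\eps]/(\eps^2),
\]
and this ring is its own only nonzero localization.
\end{proof}

\section{Modules of finite projective dimension}

\begin{proposition}\label{prop:fpd}
$\FPD(R)=1$.
\end{proposition}

\begin{proof}
Let $\pd_R X<\infty$. Over $k[\eps]/(\eps^2)$ projective modules are
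injective, so finite projective resolutions split. Hence every $X_\pp$ is
projective, and $X$ is flat. Applying $S\otimes_R-$ to a projective
resolution of $X$ therefore gives a projective $S$-resolution of $X/EX$.
For every $S$-module $N$, Lemma~\ref{lem:hereditary} now yields
\[
 \Ext^2_R(X,N)\cong\Ext^2_S(X/EX,N)=0 .
\]
By \eqref{eq:devissage}, $\pd_R X\leq1$. The value $1$ is attained by
$R/K_\alpha$: the ideal $K_\alpha$ is projective, but it is not finitely
generated and so is not a direct summand of $R$.
\end{proof}

\section{A criterion for finite injective dimension}

\begin{proposition}\label{prop:criterion}
For an $R$-module $Z$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\id_R Z<\infty$;
\item[(b)] for each $\alpha\in\Omega$, every homomorphism
 $K_\alpha\oplus T_\alpha\to Z$ extends to $R$;
\item[(c)] $\id_R Z\leq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
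By \eqref{eq:syzygy}, condition (b) says that $\Ext^1_R(T_\alpha,Z)=0$
for all $\alpha$. Since $K_\alpha$ is projective, the same sequence gives
\[
 \Ext^{q+1}_R(T_\alpha,Z)\cong\Ext^q_R(T_\alpha,Z)\qquad(q\geq1).
\]
So (a) implies (b), and (b) implies
\[
 \Ext^{q+1}_R(S,Z)\cong\Ext^q_R(E,Z)
  \cong\prod_{\alpha\in\Omega}\Ext^q_R(T_\alpha,Z)=0\qquad(q\geq1).
\]
In that case $\Ext^2_R(-,Z)$ and $\Ext^3_R(-,Z)$ vanish on projective
$S$-modules. Then $\Ext^3_R(-,Z)$ vanishes on all $S$-modules by
Lemma~\ref{lem:hereditary}, and on all $R$-modules by
\eqref{eq:devissage}. This proves (c), which trivially implies (a).
\end{proof}

\section{The module of countably supported functions}

\subsection{The upper bound by gluing}

Let $W\subseteq D^\Omega$ be the $R$-submodule of functions with
countable support. It contains $E$, and each of its elements is described
by a countable subset of $\Omega\times D$. Hence
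$\cc\leq|W|\leq\cc^{\aleph_0}=\cc$. Writing functions as $\ell+p\eps$
identifies $W$ with the module of pairs $(\ell,p)$ in
\cite[Section~5.1]{Chen}.

\begin{lemma}\label{lem:gluing}
$\id_R W\leq2$.
\end{lemma}

\begin{proof}
We check Proposition~\ref{prop:criterion}(b) for a homomorphism
$\varphi:K_\alpha\oplus T_\alpha\to W$. The function
$\varphi(f_{\alpha,n})=f_{\alpha,n}\varphi(f_{\alpha,n})$ vanishes off
$U_{\alpha,n}$. The function $\varphi(u_\alpha)$ is killed by $K_\alpha$
and by $u_\alpha$, so it equals $cu_\alpha$ for some $c\in C$. Let $w$
agree with $\varphi(f_{\alpha,n})$ on each $U_{\alpha,n}$, and put
$w(\alpha)=c$. Then $w$ has countable support,
$f_{\alpha,n}w=\varphi(f_{\alpha,n})$ and $u_\alpha w=\varphi(u_\alpha)$.
So $r\mapsto rw$ extends $\varphi$.
\end{proof}

\subsection{The lower bound by counting}

\begin{proposition}\label{prop:count}
If $M$ is an $R$-module with $E\subseteq M\subseteq D^\Omega$ and
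$|M|=\cc$, then $\id_R M\geq2$.
\end{proposition}

\begin{proof}
The elements $e_n=y_n\prod_{j<n}(1-y_j)$ are nonzero orthogonal
idempotents of $C$. Let $J=\bigoplus_{n\geq1}Ce_n$ be the ideal of $C$
that they generate. Since $R=S\oplus E$ as a $C$-module, we have an exact
sequence of $R$-modules
\[
 0\longrightarrow\bigoplus_{\alpha\in\Omega}T_\alpha/JT_\alpha
  \longrightarrow R/JR\longrightarrow S/JS\longrightarrow0,
\]
and hence an exact sequence
\begin{equation}\label{eq:count}
 \Ext^1_R(R/JR,M)\longrightarrow
 \prod_{\alpha\in\Omega}\Ext^1_R(T_\alpha/JT_\alpha,M)
 \longrightarrow\Ext^2_R(S/JS,M).
\end{equation}

The first term is a quotient of $\Hom_R(JR,M)$. As $JR$ is countably
generated, it has at most $\cc^{\aleph_0}=\cc$ elements.

Every factor of the middle term is nonzero. Indeed,
$\Hom_R(T_\alpha,M)$ is countable, because the image of $u_\alpha$ must
vanish off $\alpha$ and $D$ is countable. On the other hand,
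$JT_\alpha=\bigoplus_{n\geq1}Re_nu_\alpha$ is an infinite direct sum of
nonzero submodules of $M$, and the projections onto its subsums are
uncountably many elements of $\Hom_R(JT_\alpha,M)$. So some homomorphism
$JT_\alpha\to M$ does not extend to $T_\alpha$, which gives
$\Ext^1_R(T_\alpha/JT_\alpha,M)\neq0$.

The middle term of \eqref{eq:count} thus has at least $2^{\cc}>\cc$
elements. The first map cannot be onto, and therefore
$\Ext^2_R(S/JS,M)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cardinality, noncoherence and localizations of $R$ are given by
Proposition~\ref{prop:structure}, and $\FPD(R)=1$ is
Proposition~\ref{prop:fpd}. We saw that $|W|=\cc$, so
Lemma~\ref{lem:gluing} and Proposition~\ref{prop:count} show that
$\id_R W=2$. Together with the implication (a)$\Rightarrow$(c) of
Proposition~\ref{prop:criterion}, this gives $\FID(R)=2$.
\end{proof}

\begin{remark}
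Proposition~\ref{prop:count} makes no assumption on supports, so it
provides further modules of injective dimension two. For example, give
$\Omega$ the product topology and $D$ the discrete topology. The Borel
functions $\Omega\to D$ form a ring of cardinality $\cc$ containing $R$.
The sets $U_{\alpha,n}$ are open, so the gluing in
Lemma~\ref{lem:gluing} preserves Borel functions. Hence this ring also
has injective dimension $2$ as an $R$-module.
\end{remark}

\end{document}
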